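\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\Sch{{\mathcal S}}
\def\O{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\app{{\rm app}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Separation of scales to second order]{Separation of scales to second order: Sharp mean-field estimates for any number of quantum subsystems}
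\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent Hartree approximation for quantum systems made of weakly coupled parts. For two parts with a coupling of flatness $\eta$, Burghardt, Carles, Fermanian Kammerer, Lasorne and Lasser bounded its error by $\O(\eta)$. Under their assumptions, we show that the state of each part is accurate to $\O(\eta^2)$ in trace norm, whereas collocation is in general only of first order. This is a special case of one estimate that holds for every group of subsystems in a system of arbitrary size. The couplings may be unbounded, no symmetry is assumed, and the constant does not depend on the number of subsystems. Lower bounds show that the rates are optimal. The estimate also squares the known rate for a quantum system coupled to a semiclassical one. For the Bose--Hubbard model with coordination number $D$ and product data, the same proof improves the known rate $D^{-1/2}$ to $D^{-1}$.
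\end{abstract}

\maketitle

\section{Introduction}

A product of low-dimensional wave functions is the simplest description of a composite quantum system, such as a molecule in a solvent or a lattice of oscillators. The error of this description in norm grows with the number of factors. In applications, however, one usually observes only a few of the subsystems. This paper determines how accurately the product ansatz describes such a group.

\subsection{The mathematical setting}

There are $N\ge2$ subsystems, with variables $x_j\in\R^{n_j}$ and inverse masses $\nu_j>0$. The wave function solves
\begin{equation}\label{eq:schrod}
i\d_t\psi=H\psi\quad;\quad \psi_{\mid t=0}=\varphi_1\otimes\dots\otimes\varphi_N,\qquad \|\varphi_j\|=1,
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm and
\[
H=-\sum_j\frac{\nu_j}2\Delta_j+V,\qquad V=\sum_jV_j(x_j)+\sum_{j<k}W_{jk}(x_j,x_k).
\]
We let $W_{kj}$ denote the same function of $(x_1,\dots,x_N)$ as $W_{jk}$. For $N=2$ we also write $(x,y)=(x_1,x_2)$ and $W=W_{12}$.

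The mean-field, or Hartree, approximation $\phi_\app$ is a product $\phi_1\otimes\dots\otimes\phi_N$ up to a phase. Each factor evolves in the potential averaged over the other factors. For $S\subset\{1,\dots,N\}$ we compare the exact and the approximate state of the group $S$,
\[
\rho_S(t)=\tr_{S^c}|\psi(t)\>\<\psi(t)|,\qquad p_S(t)=\bigotimes_{j\in S}|\phi_j(t)\>\<\phi_j(t)|,
\]
in the trace norm $\|\cdot\|_1$. Thus $\|\rho_S-p_S\|_1$ is the largest error in the expectation value of an observable of norm one that acts on $S$. We write $\rho_j$ and $p_j$ when $S=\{j\}$.

\subsection{Relation with previous work}

Our starting point is the work of Burghardt, Carles, Fermanian Kammerer, Lasorne and Lasser on $N=2$. Their main estimate \cite[Proposition~3.3]{BCFLL} reads
\begin{equation}\label{eq:old}
\|\psi(t)-\phi_\app(t)\|\le
\begin{cases}
4\|\nabla_yW\|_{L^\infty}\int_0^t\|y\phi_2(s)\|\,ds,\\
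4\|\nabla_x\nabla_yW\|_{L^\infty}\int_0^t\|x\phi_1(s)\|\,\|y\phi_2(s)\|\,ds.
\end{cases}
\end{equation}
Their bounds for observables are also linear in the coupling. They obtain comparable bounds for a brute-force collocation, and note in \cite[Section~3.5]{BCFLL} that these estimates cannot explain why averaging is preferred in practice. The later papers \cite{BCFLL2} and \cite{CFL} address numerical experiments and the Cauchy problem.

More is known for $N$ identical particles with couplings of size $1/N$. The state of a fixed number of particles is approximated at the rate $1/N$ \cite{ES,CLS,MPP}. For $m$ particles and bounded couplings, the bound $m^2/N$ is proved in \cite{PPS}, and a recent entropy method gives $\sqrt{m/N}$ \cite{GLW}; both papers treat mixed states. All these results use permutation symmetry. Without it, graphon limits are studied in \cite{AACG}. The closest quantitative result is that of Farhat, P\'erice and Petrat \cite{FPP}, who prove the rate $d^{-1/2}$ for the repulsive Bose--Hubbard model on a $d$-dimensional lattice. For classical diffusions, Lacker, Yeung and Zhou \cite{LYZ} estimate the marginal of every subset of particles in terms of a general interaction matrix. Our main theorem answers the corresponding quantum question, for which we know of no earlier sharp result.

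We borrow several ideas. Counting excitations by projections is due to Pickl \cite{Pickl,KP}, and a weighted version for lattice sites is used in \cite{FPP}. The observation that a reduced state gains one order when single excitations are small appears in \cite[Lemma~D.1]{FG} and \cite{MPP}. For fixed $N$, this gain is also what formal perturbation theory predicts. Our contribution is a closed system of weighted estimates for single and double excitations that needs no symmetry and is uniform in $N$.

\subsection{Partially flat coupling}

Let $\eta_{jk}$ measure the flatness of $W_{jk}$, for instance $\eta_{jk}=\|\nabla_j\nabla_kW_{jk}\|_{L^\infty}$. Suppose for the moment that this matrix has bounded row sums. Theorem~\ref{theo:main} then gives, on bounded time intervals,
\begin{equation}\label{eq:intro}
\|\rho_S(t)-p_S(t)\|_1\le Ct\Big(\sum_{j,k\in S}\eta_{jk}^2\Big)^{1/2}+Ct^2\,|S|\,\max_j\sum_k\eta_{jk}^2,
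\end{equation}
with $C$ independent of $N$ and $S$. Only the couplings inside $S$ contribute at first order.

For $N=2$ and $S=\{1,2\}$, this is the order $\eta=\eta_{12}$ of \eqref{eq:old}. For $S=\{1\}$ the first term vanishes, and the error is $\O(\eta^2)$. Collocation does not share this gain (Proposition~\ref{prop:bf}), so the two methods of \cite{BCFLL} differ by a full order of accuracy. On a graph of degree $D$ with couplings of size $1/D$, the bound is $C|S|/D$. All these rates are attained (Proposition~\ref{prop:lower}). We also replace the factor $4$ in \eqref{eq:old} by $1$, and the moments by standard deviations (Proposition~\ref{prop:norm}).

\subsection{Semiclassical subsystems}

Suppose that $y$ is semiclassically scaled with parameter $\eps$, and let $\eta=\|\nabla_yW\|_{L^\infty}$. The wave packet approximations of \cite{BCFLL} have a norm error $\O(\sqrt\eps+\eta/\sqrt\eps)$. Proposition~\ref{prop:semi} shows that the mean-field state of either subsystem has an error $\O(\eta^2/\eps)$. It also gives a second-order bound for the quantum factor in the trajectory-based scheme of \cite{BCFLL}.

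\section{Assumptions}

\subsection{Regularity, growth and flatness of the potentials}

The first assumption is qualitative. For $N=2$ it is \cite[Assumption~2.1]{BCFLL} without the condition $\nabla_yW\in L^\infty$.

\begin{hyp}\label{hyp:qual}
The potentials $V_j$ and $W_{jk}$ are real and smooth, and their derivatives of order two and higher are bounded. The $\varphi_j$ are Schwartz functions.
\end{hyp}

To treat both lines of \eqref{eq:old} at once, we fix a set $\cL\subset\{1,\dots,N\}$ of variables in which flatness is measured by a derivative. Put $d_j(x_j,x_j')=|x_j-x_j'|$ for $j\in\cL$, and $d_j=1$ otherwise. Let
\[
\delta W_{jk}=W_{jk}(x_j,x_k)-W_{jk}(x_j,x_k')-W_{jk}(x_j',x_k)+W_{jk}(x_j',x_k').
\]
Throughout, $(\eta_{jk})$ is a symmetric matrix with nonnegative entries and zero diagonal such that
\begin{equation}\label{eq:flat}
|\delta W_{jk}|\le\eta_{jk}\,d_j(x_j,x_j')\,d_k(x_k,x_k')\qquad(j\ne k).
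\end{equation}
If $j,k\in\cL$, one can take $\eta_{jk}=\|\nabla_j\nabla_kW_{jk}\|_{L^\infty}$. If only $k\in\cL$, one can take $2\|\nabla_kW_{jk}\|_{L^\infty}$, and if neither index is in $\cL$, $4\|W_{jk}\|_{L^\infty}$, provided these are finite. We set
\[
\delta_j=\Big(\sum_k\eta_{jk}^2\Big)^{1/2}.
\]

For $j\in\cL$, let $X_j$ and $P_j$ be the operators $x_j$ and $-i\nabla_j$ minus their expectation values in $\phi_j(t)$. At $t=0$ they are determined by $\varphi_j$. Define
\[
Z_j=(1,X_j,P_j),\qquad \lambda_j=(1+|X_j|^2)^{1/2}\qquad(j\in\cL),
\]
and $Z_j=\lambda_j=1$ for $j\notin\cL$. Here $Z_j$ is a column of operators. A product such as $Z_jZ_k$ or $Z_j^2$ is the array of all products of components. The norm of an array of functions is the $\ell^2$-norm of their norms.

The second assumption lists the quantities on which our constants depend.

\begin{hyp}\label{hyp:quant}
There are $M\ge1$ and $w_1,\dots,w_N>0$ such that:
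\begin{enumerate}
\item[(i)] for all $j$, we have $\delta_j\le w_j\le M$ and $\sum_k\eta_{jk}w_k\le Mw_j$;
\item[(ii)] for $j\in\cL$, the numbers $n_j$, $\nu_j$, $\|\nabla_j^2V\|_{L^\infty}$ and $\|Z_j(0)^2\varphi_j\|$ are at most $M$.
\end{enumerate}
\end{hyp}

Any fixed system satisfies it for some $M$. Nothing quantitative is required of $n_j,\nu_j,V_j,\varphi_j$ when $j\notin\cL$.

\subsection{System-bath Hamiltonians and networks}

The weights $w_j$ are explicit in the following cases.

\begin{example}[Two subsystems]\label{ex:two}
For $N=2$ and $\eta=\eta_{12}\in(0,M]$, take $w_1=w_2=\eta$. The two lines of \eqref{eq:old} correspond to $\cL=\{2\}$ and $\cL=\{1,2\}$.
\end{example}

\begin{example}[System and bath]\label{ex:bath}
Couple one coordinate $x_1$ to $N-1$ possibly anharmonic modes by $W_{1k}=c_kx_1x_k$, with $c_k\ne0$. Let $\eta^2=\sum_kc_k^2$. The weights $w_1=\eta$ and $w_k=|c_k|$ satisfy $\sum_k\eta_{jk}w_k=\eta w_j$, so (i) holds if $\eta\le M$. This includes the usual scaling $c_k\sim N^{-1/2}$, in which the first row sum diverges with $N$.
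\end{example}

\begin{example}[Networks]\label{ex:graph}
If $(\eta_{jk})$ is nonzero with row sums at most $M$, take $w_j=\max_k\delta_k$ for all $j$. In particular, place identical subsystems on a $D$-regular graph, with $W_{jk}=D^{-1}\mathrm w(x_j,x_k)$ on the edges for a fixed $\mathrm w$. Then $\eta_{jk}=\O(D^{-1})$ and $w_j=\O(D^{-1/2})$, and $M$ is independent of the graph.
\end{example}

\section{Partially flat coupling}

Assumption~\ref{hyp:qual} is in force in this section and the next two.

\subsection{Mean-field approach}

Write $\<\cdot\>_k$ for the average in $x_k$ against $|\phi_k(t)|^2$, and $\<\cdot\>$ for the average in all variables. The Hartree system is
\begin{equation}\label{eq:hartree}
i\d_t\phi_j=h_j(t)\phi_j\quad;\quad\phi_{j\mid t=0}=\varphi_j,
\end{equation}
where
\[
h_j=-\frac{\nu_j}2\Delta_j+U_j,\qquad U_j=V_j+\sum_{k\ne j}\<W_{jk}\>_k.
\]
It has a unique global solution in the Schwartz class, see Appendix~\ref{sec:general}. We set
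\[
\phi_\app(t)=e^{i\int_0^t\sum_{j<k}\<W_{jk}\>ds}\,\phi_1(t)\otimes\dots\otimes\phi_N(t).
\]
This function evolves under $H_{\rm mf}=\sum_jh_j-\sum_{j<k}\<W_{jk}\>$, and
\begin{equation}\label{eq:split}
H=H_{\rm mf}+\sum_{j<k}R_{jk},\qquad R_{jk}=W_{jk}-\<W_{jk}\>_j-\<W_{jk}\>_k+\<W_{jk}\>.
\end{equation}
We also view $p_S$ as a projection on the full space, and put $q_S=1-p_S$ and $q_j=1-p_j$. Then
\begin{equation}\label{eq:cancel}
[i\d_t-h_j,p_j]=0,\qquad p_jR_{jk}p_j=p_kR_{jk}p_k=0.
\end{equation}
The last two identities express that $R_{jk}$ has mean zero in each variable. The remainder of the collocation method lacks this property.

\subsection{Error estimates for wave functions}

Let
\[
\sigma_j(t)^2=\frac12\iint d_j(x_j,x_j')^2\,|\phi_j(t,x_j)|^2|\phi_j(t,x_j')|^2\,dx_j\,dx_j'.
\]
For $j\in\cL$, $\sigma_j$ is the standard deviation $\|X_j\phi_j\|$. For $j\notin\cL$, $\sigma_j^2=1/2$. The following bound extends the variance estimate given for product couplings in \cite[Example~3.5]{BCFLL}. It is proved in Section~\ref{sec:exproof}.

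\begin{proposition}\label{prop:norm}
For all $t\ge0$,
\[
\|\psi(t)-\phi_\app(t)\|\le E_1(t):=\int_0^t\Big(\sum_{j<k}\eta_{jk}^2\,\sigma_j(s)^2\sigma_k(s)^2\Big)^{1/2}ds,
\]
and $E_1$ cannot be replaced by $cE_1$ with $c<1$. For $N=2$ and $2\in\cL$, the error is also at most $\|\nabla_yW\|_{L^\infty}\int_0^t\sigma_2(s)\,ds$.
\end{proposition}

On a $D$-regular graph, $E_1$ is of order $\sqrt{N/D}$. The norm estimate therefore says nothing about large networks.

\subsection{Error estimates for reduced states and quadratic observables}

For $S\subset\{1,\dots,N\}$ put
\[
\eta_S^2=\sum_{j,k\in S,\ j<k}\eta_{jk}^2,\qquad \delta_S^2=\sum_{j\in S}\delta_j^2,\qquad w_S^2=\sum_{j\in S}w_j^2,\qquad w_\infty=\max_{1\le j\le N}w_j.
\]
Our main result is proved in Appendix~\ref{sec:proof}.

\begin{theorem}\label{theo:main}
Let Assumptions~\ref{hyp:qual} and~\ref{hyp:quant} hold, and let $T>0$. There is a constant $C$, depending only on $M$ and $T$, such that for all $S\subset\{1,\dots,N\}$ and $0\le t\le T$,
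\begin{equation}\label{eq:main}
\|\rho_S(t)-p_S(t)\|_1\le C\big(t\,\eta_S+t^2\,w_S(w_S+w_\infty)\big).
\end{equation}
Moreover, let $B$ be a symmetric operator on $\Sch(\R^{n_j})$ with $|\<u,Bu\>|\le C_B\|Z_ju\|^2$ and $\|B\phi_j\|\le C_B$ on $[0,T]$. Then
\begin{equation}\label{eq:obs}
|\<\psi(t),B\psi(t)\>-\<\phi_\app(t),B\phi_\app(t)\>|\le C\,C_B\,t^2\,w_jw_\infty.
\end{equation}
\end{theorem}

For $j\in\cL$, the estimate \eqref{eq:obs} covers the position, momentum and energy of subsystem $j$. The weights of Example~\ref{ex:graph} give \eqref{eq:intro}. Inserting the weights of the three examples also gives the following.

\begin{corollary}\label{cor:main}
For $0\le t\le T$, with $C=C(M,T)$:
\begin{enumerate}
\item In Example~\ref{ex:two}, $\|\rho_j(t)-p_j(t)\|_1\le Ct^2\eta^2$ for $j=1,2$.
\item In Example~\ref{ex:bath}, the error is at most $Ct^2\eta^2$ both for the system and for the entire bath, whatever the number of modes.
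\item On the $D$-regular graphs of Example~\ref{ex:graph}, $\|\rho_S(t)-p_S(t)\|_1\le C|S|/D$.
\end{enumerate}
\end{corollary}

For $m$ particles on the complete graph, (3) gives $Cm/N$. For pure product data and our class of potentials, this improves on both rates $m^2/N$ and $\sqrt{m/N}$ quoted above.

\begin{remark}
If $\cL=\emptyset$, condition (ii) is void and time can be rescaled. When all couplings are multiplied by $\kappa>0$, the theorem applied to $H/\kappa$ gives \eqref{eq:main} up to time $T/\kappa$, with $\kappa t$ in place of $t$ on the right-hand side.
\end{remark}

\subsection{Optimality and the brute-force approach}

Both results below are proved in Appendix~\ref{sec:lower}.

\begin{proposition}\label{prop:lower}
Fix $N$, a matrix $(\eta_{jk})$ and $t>0$. For all $j$ let $j\in\cL$, $n_j=1$, $\nu_j=\nu$, $V_j=0$ and $\varphi_j(x)=(2\pi)^{-1/4}e^{-x^2/4}$. Let $W_{jk}=\eta_{jk}x_jx_k$. If $\nu\in(0,1]$ is small enough, then for every $S$,
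\[
\|\rho_S(t)-p_S(t)\|_1\ge\tfrac16\min\big(1,\ t\,\eta_S+t^2\delta_S^2\big).
\]
\end{proposition}

These systems satisfy Assumption~\ref{hyp:quant}(ii) with an absolute constant. Hence \eqref{eq:main}, combined with the trivial bound $2$, is optimal up to the constant whenever $w_S+w_\infty=\O(\delta_S)$. This holds in cases (1) and (2) of Corollary~\ref{cor:main}, and for every nonempty subset of every regular graph.

Now let $N=2$ and $H_j=-\frac{\nu_j}2\Delta_j+V_j$. Collocation at $y_0$ approximates the first subsystem by $\varphi_{\rm bf}(t)=e^{-it(H_1+W(\cdot,y_0))}\varphi_1$.

\begin{proposition}\label{prop:bf}
Let $W=\eta\,\mathrm w$, where $\mathrm w$ is bounded together with all its derivatives. Put
\[
\mathrm m(x)=\int\mathrm w(x,y)|\varphi_2(y)|^2dy-\mathrm w(x,y_0),
\]
and suppose that $\mathrm m\varphi_1\notin\C\varphi_1$. For every sufficiently small $t>0$ there is $c(t)>0$ such that, as $\eta\to0^+$,
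\[
\big\|\rho_1(t)-|\varphi_{\rm bf}(t)\>\<\varphi_{\rm bf}(t)|\big\|_1=c(t)\,\eta+\O(\eta^2).
\]
\end{proposition}

\section{An exemplary proof}\label{sec:exproof}

We first prove the norm estimate. We then show the second-order mechanism for two subsystems, where it gives explicit constants for all times. We use the two elementary lemmas of Appendix~\ref{sec:general}, and write $\cD=i\d_t-H$.

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
By \eqref{eq:split}, $\cD(\psi-\phi_\app)=\sum_{j<k}R_{jk}\phi_\app$. By \eqref{eq:cancel}, $R_{jk}\phi_\app$ lies in the range of $q_jq_k\prod_{l\ne j,k}p_l$. These vectors are therefore mutually orthogonal.

To compute their norms we resample, as in the Efron--Stein inequality \cite{EfSt}. Let $x_j,x_j'$ have law $|\phi_j|^2$ and $x_k,x_k'$ have law $|\phi_k|^2$, all independent. The double difference $\delta W_{jk}$ is unchanged if $W_{jk}$ is replaced by $R_{jk}$. Its four terms are then orthogonal, because $R_{jk}$ has mean zero in each variable. Thus
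\[
4\|R_{jk}\phi_\app\|^2=\E|\delta W_{jk}|^2\le4\eta_{jk}^2\sigma_j^2\sigma_k^2,
\]
and Lemma~\ref{lem:energy} gives the bound.

For $n_j=1$, $W_{jk}=\eta_{jk}x_jx_k$ and $\cL=\{1,\dots,N\}$, the last inequality is an equality. Since $(\psi-\phi_\app)/t\to-i\sum_{j<k}R_{jk}(0)\psi(0)$, the ratio of the error to $E_1(t)$ then tends to $1$ as $t\to0$.

Finally, for $N=2$ and $\bar y=\<y\>_2$, we have $R_{12}\phi_\app=q_1q_2(W-W(x,\bar y))\phi_\app$. Its norm is at most $\|\nabla_yW\|_{L^\infty}\sigma_2$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $N=2$, $R=R_{12}$, and let $\mathcal U(t,s)$ be the propagator of $H_{\rm mf}$. Put
\[
\theta(t)=-i\int_0^t\mathcal U(t,s)R(s)\phi_\app(s)\,ds,\qquad E_2(t)=\int_0^t\|R(s)\theta(s)\|\,ds.
\]
Then $\|\rho_j(t)-p_j(t)\|_1\le2E_1(t)^2+2E_2(t)$ for $j=1,2$ and all $t\ge0$. If $\cL=\emptyset$, the right-hand side is at most $\eta_{12}^2t^2$.
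\end{proposition}

\begin{proof}
We have $\cD(\phi_\app+\theta)=-R\theta$, so $\|\psi-\phi_\app-\theta\|\le E_2$. Since $\mathcal U(t,s)q_j(s)=q_j(t)\mathcal U(t,s)$, the corrector satisfies $\theta=q_1q_2\theta$. The single excitations of $\psi$ thus come from the remainder alone:
\[
\|q_1p_2\psi\|^2+\|p_1q_2\psi\|^2\le E_2^2.
\]
For a unit vector $\chi\perp\phi_1$, let $A=|\phi_1\>\<\chi|=p_1Aq_1$. Then
\[
\<\chi,\rho_1\phi_1\>=\<\psi,A\psi\>=\<p_1p_2\psi,Aq_1p_2\psi\>+\<p_1q_2\psi,Aq_1q_2\psi\>.
\]
By Cauchy--Schwarz, $\|q_1\rho_1\phi_1\|\le E_2$. Also $\tr(q_1\rho_1)=\|q_1(\psi-\phi_\app)\|^2\le E_1^2$. Lemma~\ref{lem:trace} gives the estimate for $j=1$, and $j=2$ is symmetric.

If $\cL=\emptyset$, then $|R|\le\eta_{12}$ and $\|\theta\|\le E_1=\eta_{12}t/2$. Hence $E_2\le\eta_{12}^2t^2/4$.
\end{proof}

This argument requires $\psi$ to be close to $\phi_\app$ in norm. For large $N$ we instead follow the excitations of individual subsystems and of pairs.

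\section{Dimension reduction in the semiclassical r\'egime}

We now take the setting of \cite[Section~5]{BCFLL}. For $0<\eps\le1$ and $H_x=-\frac12\Delta_x+V_1$, let
\[
i\eps\d_t\psi=\Big(H_x-\frac{\eps^2}2\Delta_y+V_2(y)+W(x,y)\Big)\psi,\qquad y\in\R^d,
\]
with initial data
\[
\psi(0,x,y)=\varphi_1(x)\,\eps^{-d/4}a\Big(\frac{y-y_0}{\sqrt\eps}\Big)e^{i\xi_0\cdot(y-y_0)/\eps},\qquad a\in\Sch(\R^d),\quad\|a\|=1.
\]
Let $\phi_1,\phi_2$ be the Hartree factors for this equation. The Taylor-based scheme of \cite[Section~5.3]{BCFLL} uses the classical trajectory
\[
\ddot y_{\rm cl}=-\nabla V_2(y_{\rm cl})\quad;\quad y_{\rm cl}(0)=y_0,\quad\dot y_{\rm cl}(0)=\xi_0,
\]
and describes the quantum subsystem by
\[
i\eps\d_t\psi_1=\big(H_x+W(x,y_{\rm cl}(t))\big)\psi_1\quad;\quad\psi_{1\mid t=0}=\varphi_1.
\]

\begin{proposition}\label{prop:semi}
Let $\eta=\|\nabla_yW\|_{L^\infty}<\infty$. For $0\le t\le T$ and $j=1,2$,
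\[
\|\psi(t)-\phi_\app(t)\|\le C\frac\eta{\sqrt\eps},\qquad\|\rho_j(t)-p_j(t)\|_1\le C\frac{\eta^2}\eps.
\]
If $a$ has zero mean position and momentum, then also
\[
\big\|\rho_1(t)-|\psi_1(t)\>\<\psi_1(t)|\big\|_1\le C\Big(\frac{\eta^2}\eps+\eta+\|\nabla_y^2W\|_{L^\infty}\Big).
\]
The constant depends only on $T$, $d$, $a$ and upper bounds for $\nabla^2V_2$, $\nabla^3V_2$ and $\nabla_y^2W$.
\end{proposition}

The proof is in Appendix~\ref{sec:proof-semi}. For slowly varying couplings, $\|\nabla_y^2W\|_{L^\infty}=\O(\eta)$. The last bound is then $\O(\eps+\eta^2/\eps)$, which is the square of the rate given by \cite[Proposition~5.5]{BCFLL}.

\section{A lattice example}

The proof of Theorem~\ref{theo:main} also applies to the Bose--Hubbard model. Each site of a finite $D$-regular graph carries the space $\ell^2(\N)$, with annihilation operator $c$ and $\cN=c^*c$. For $J\in\R$ and a real polynomial $Q$, let
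\[
H=\sum_jQ(\cN_j)-\frac JD\sum_{\text{edges }\{j,k\}}(c_j^*c_k+c_k^*c_j).
\]
We start from $\varphi^{\otimes N}$, where $\varphi$ is a rapidly decreasing unit vector. All Hartree factors then equal the solution of
\begin{equation}\label{eq:gutz}
i\d_t\phi=\big(Q(\cN)-J(\alpha c^*+\bar\alpha c)\big)\phi,\quad\alpha=\<\phi,c\phi\>\quad;\quad\phi_{\mid t=0}=\varphi.
\end{equation}

\begin{proposition}\label{prop:BH}
For every set of sites $S$ and $0\le t\le T$,
\[
\|\rho_S(t)-p_S(t)\|_1\le C\,|S|/D,
\]
where $C$ depends only on $J$, $T$ and $\|\cN\varphi\|$.
\end{proposition}

The proof is in Appendix~\ref{sec:proof-BH}. On the periodic cubic lattice, $D=2d$. There, \cite{FPP} gives the rate $d^{-1/2}$ for one site when the on-site interaction is repulsive, and a slightly weaker rate otherwise, for a class of data that contains products. For product data, Proposition~\ref{prop:BH} gives $d^{-1}$, uniformly in the sign and strength of the interaction.

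\section{Conclusion and outlook}

The mean-field error for a group of subsystems is linear in the couplings inside the group and quadratic in all the others. Theorem~\ref{theo:main} shows this uniformly in the size of the system, and Proposition~\ref{prop:lower} shows that neither order can be improved. For observables of one subsystem, averaging is in general one order more accurate than collocation.

Our results concern pure product data and pair couplings. We have not optimized the dependence on $T$, and the cubic coupling discussed in \cite{BCFLL} lies outside Assumption~\ref{hyp:qual}. A natural next question is whether adding pair configurations to the ansatz gains a further order, again uniformly in $N$.

\appendix

\section{General estimation lemmas}\label{sec:general}

The first lemma is the usual energy estimate, compare \cite[Lemma~4.1]{BCFLL}. It follows from $\frac d{dt}\|u\|^2=2\,\mathrm{Im}\<u,(i\d_t-L)u\>$.

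\begin{lemma}\label{lem:energy}
Let $u$ be a $C^1$ function of time with values in the domain of symmetric operators $L(t)$, and let $Lu$ be continuous. Then
\[
\|u(t)\|\le\|u(0)\|+\int_0^t\|(i\d_s-L(s))u(s)\|\,ds.
\]
\end{lemma}

\begin{lemma}\label{lem:trace}
Let $\rho$ be a density operator and $\phi$ a unit vector. Put $p=|\phi\>\<\phi|$, $q=1-p$ and $\beta=q\rho\phi$. Then
\begin{equation}\label{eq:blocks}
\rho-p=-\tr(q\rho)\,p+q\rho q+|\beta\>\<\phi|+|\phi\>\<\beta|,
\end{equation}
and $\|\rho-p\|_1\le2\tr(q\rho)+2\|\beta\|$.
\end{lemma}

\begin{proof}
Expand $\rho=(p+q)\rho(p+q)$, and use $p\rho p=(1-\tr(q\rho))p$ and $q\rho q\ge0$.
\end{proof}

We also record why \eqref{eq:hartree} is well posed, by an iteration like the one in \cite{CFL}. Constants in this argument may depend on the system and on the time interval. We use the following fact \cite{Fu}. Suppose that a real potential is continuous in time and smooth in space, and that its space derivatives of order at least two are bounded locally uniformly in time. Then it generates a unitary Schr\"odinger propagator that acts continuously on $\Sch$.

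Let $\phi_j^{(0)}=\varphi_j$, and let $\phi_j^{(m+1)}$ solve the linear equation with the potential $U_j^{(m)}$ built from $\phi^{(m)}$. Put $\|f\|_{\Sigma^r}=\sum_{|\alpha|+|\beta|\le r}\|x^\alpha\d^\beta f\|$ and $\ell_m=\sum_j\|\phi_j^{(m)}\|_{\Sigma^1}$. Then $|\nabla U_j^{(m)}|\le C(|x_j|+\ell_m)$, and the higher derivatives are bounded uniformly in $m$. Lemma~\ref{lem:energy} gives
\[
\ell_{m+1}(t)\le\ell_0+C\int_0^t(\ell_{m+1}+\ell_m)\,ds,
\]
so $\ell_m(t)\le\ell_0e^{2Ct}$ by induction. Commuting $x^\alpha\d^\beta$ through the equation then bounds every $\Sigma^r$-norm uniformly in $m$.

With $e_m=\sum_j\|\phi_j^{(m)}-\phi_j^{(m-1)}\|$, these bounds give $|U_j^{(m)}-U_j^{(m-1)}|\le C(1+|x_j|^2)e_m$. Hence $e_{m+1}(t)\le C\int_0^te_m\,ds$. The iterates therefore converge in $L^2$, and by interpolation in every $\Sigma^r$, locally uniformly in time. The same difference estimate gives uniqueness. All computations below take place in the Schwartz class.

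\section{Proof of error estimates: partially flat coupling}\label{sec:proof}

Here we prove Theorem~\ref{theo:main}. Throughout, $0\le t\le T$, and $C$ depends only on $M$ and $T$. Operators act componentwise on arrays of functions.

For $j\ne k$, a possibly matrix-valued operator $K$ is \emph{of class $(j,k)$} if it acts only on the variables $x_j,x_k$ and satisfies
\[
p_kKp_k=0,\qquad\|Ku\|\le C\eta_{jk}\|Z_ku\|.
\]
The class is preserved under multiplication, on either side, by an operator of norm at most $C$ that acts only on $x_j$.

\subsection{Commutator estimates}

\begin{lemma}\label{lem:structure}
The following hold for all $j\ne k$.
\begin{enumerate}
\item[(a)] $\|u\|\le\|\lambda_ju\|\le\|Z_ju\|$ and $\|Z_j^2\phi_j\|\le C$. Consequently, $\|Z_j^rp_ju\|\le C\|u\|$ and $\|Z_j^rq_ju\|\le C\|Z_j^ru\|$ for $r=1,2$.
\item[(b)] We have
\[
[\cD,Z_j]=B_j+\sum_{l\ne j}G_{jl},\qquad[\cD,Z_j^2]=B_j'+\sum_{l\ne j}G_{jl}'Z_j.
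\]
Here $G_{jl}$ and $G_{jl}'$ are of class $(j,l)$, and $B_j$ acts only on $x_j$. Moreover, $\|B_ju\|\le C\|Z_ju\|$ and $\|B_j'u\|\le C\|Z_j^2u\|$.
\item[(c)] The operators $\lambda_j^{-1}R_{jk}$, $R_{jk}p_j$ and $K_{jk}:=G_{jk}q_j+Z_j[R_{jk},p_j]$ are of class $(j,k)$. Moreover, $\|Z_kK_{jk}u\|\le C\eta_{jk}\|Z_k^2u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are trivial for $j\notin\cL$, where the commutators vanish. For these two parts, let $j\in\cL$.

(a) Up to a function of time, $U_j$ is the average of $V$ over the other variables. Hence $\|\nabla^2U_j\|_{L^\infty}\le M$. Ehrenfest's equations for the mean position and momentum give
\[
B_j:=[i\d_t-h_j,Z_j]=(0,\ i\nu_jP_j,\ -ig_j),\qquad g_j=\nabla U_j-\<\nabla U_j\>_j.
\]
Since $|g_j|\le M(|X_j|+\|X_j\phi_j\|)$, we have $\|B_j\phi_j\|\le C\|Z_j\phi_j\|$. Lemma~\ref{lem:energy} and Gronwall's lemma yield $\|Z_j\phi_j\|\le C$. It follows that $|g_j|\le C\lambda_j$ and $\|B_ju\|\le C\|Z_ju\|$.

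Denoting components by superscripts, we have
\[
[i\d_t-h_j,Z_j^\alpha Z_j^\beta]=B_j^\alpha Z_j^\beta+B_j^\beta Z_j^\alpha+[Z_j^\alpha,B_j^\beta].
\]
The last commutator is a function bounded by $C$. A second application of Gronwall's lemma gives $\|Z_j^2\phi_j\|\le C$. Only Assumption~\ref{hyp:quant}(ii) has been used so far.

Before proving (b) and (c), we bound $R_{jk}$ for arbitrary $j\ne k$. Averaging $\delta W_{jk}$ over $x_j'$ and $x_k'$ gives $R_{jk}(x_j,x_k)$. Averaging it over $x_k'$ alone gives $R_{jk}(x_j,x_k)-R_{jk}(x_j',x_k)$. By (a), the average of $d_k(x_k,x_k')$ over $x_k'$ is at most $C\lambda_k$. So \eqref{eq:flat} implies
\begin{equation}\label{eq:R}
|R_{jk}|\le C\eta_{jk}\lambda_j\lambda_k,\qquad|\nabla_jR_{jk}|\le C\eta_{jk}\lambda_k,\qquad|\nabla_j\nabla_kR_{jk}|\le C\eta_{jk},
\end{equation}
where derivatives are taken only in variables belonging to $\cL$. Also $\<R_{jk}\>_k=0$ and $\<\nabla_jR_{jk}\>_k=0$.

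(b) By \eqref{eq:split}, the first identity holds with
\[
G_{jl}=-[R_{jl},Z_j]=(0,0,-i\nabla_jR_{jl}),
\]
which is of class $(j,l)$ by \eqref{eq:R}. Put $L_j=[\cD,Z_j]$. Then $L_j=(0,\ i\nu_jP_j,\ -i\nabla_jV+i\<\nabla U_j\>_j)$, and
\[
[\cD,Z_j^\alpha Z_j^\beta]=L_j^\alpha Z_j^\beta+L_j^\beta Z_j^\alpha+[Z_j^\alpha,L_j^\beta].
\]
The last commutator is bounded by $C$, because $\nu_j$ and $\nabla_j^2V$ are. In the first two terms we insert $L_j=B_j+\sum_lG_{jl}$. The second identity follows, with $(G_{jl}'v)^{\alpha\beta}=G_{jl}^\alpha v^\beta+G_{jl}^\beta v^\alpha$.

(c) Each of the three operators is a function of $x_k$ with values in operators on $L^2(\R^{n_j})$, and has mean zero in $x_k$. For the first two, the operator norm is at most $C\eta_{jk}\lambda_k$ by \eqref{eq:R} and (a).

For the third, fix $x_k$ and put $f=R_{jk}(\cdot,x_k)\phi_j$. Then
\[
[R_{jk},p_j]=|f\>\<\phi_j|-|\phi_j\>\<f|.
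\]
By \eqref{eq:R} and $\|\lambda_jZ_j\phi_j\|\le C$, we have $\|Z_jf\|\le C\eta_{jk}\lambda_k$. If $k\in\cL$, we likewise have $\|Z_j\nabla_kf\|\le C\eta_{jk}$ and $|\nabla_kG_{jk}|\le C\eta_{jk}$. Thus $K_{jk}(x_k)$ has norm at most $C\eta_{jk}\lambda_k$, and for $k\in\cL$ its gradient has norm at most $C\eta_{jk}$. By the Leibniz rule,
\[
\|Z_kK_{jk}u\|\le C\eta_{jk}\big(\|\lambda_kZ_ku\|+\|u\|\big)\le C\eta_{jk}\|Z_k^2u\|.\qedhere
\]
\end{proof}

\subsection{A fluctuation estimate}\label{sec:fluct}

In a product state, centred terms add up in square mean. The next lemma bounds the deviation from this rule in an arbitrary state.

\begin{lemma}\label{lem:fluct}
Let $I$ be a set of indices with $j\notin I$, and let $K_l$ be of class $(j,l)$ for $l\in I$. Then
\[
\Big\|\sum_{l\in I}K_lu\Big\|\le C\delta_j\|u\|+C\sum_{l\in I}\eta_{jl}\|Z_lq_lu\|.
\]
\end{lemma}

\begin{proof}
Write $K_lu=K_lq_lu+v_l$ with $v_l=K_lp_lu$. The terms $K_lq_lu$ are bounded by the last sum. By Lemma~\ref{lem:structure}(a), $K_lp_l$ has norm at most $C\eta_{jl}$. Since $p_lK_lp_l=0$, we have $v_l=q_lv_l$. For $l\ne m$ in $I$, $q_m$ commutes with $K_lp_l$, so
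\[
\<v_l,v_m\>=\<q_mv_l,q_lv_m\>=\<K_lp_l\,q_mu,\ K_mp_m\,q_lu\>.
\]
This is at most $C\eta_{jl}\eta_{jm}\|q_lu\|\|q_mu\|$ in modulus. Adding the diagonal terms gives
\[
\Big\|\sum_{l\in I}v_l\Big\|^2\le C\delta_j^2\|u\|^2+C\Big(\sum_{l\in I}\eta_{jl}\|q_lu\|\Big)^2.\qedhere
\]
\end{proof}

\subsection{Single and double excitations}

Put $Y_j=Z_jq_j$ and
\[
a_j=\|Y_j\psi\|,\qquad a_{jk}=\|Y_jY_k\psi\|\quad(j\ne k),\qquad a_{jj}=0.
\]
These quantities vanish at $t=0$.

\begin{lemma}\label{lem:a}
We have $a_j\le Ctw_j$ and $a_{jk}\le C(t\eta_{jk}+t^2w_jw_k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split} and \eqref{eq:cancel}, $[\cD,q_j]=\sum_{l\ne j}[R_{jl},p_j]$. Hence
\begin{equation}\label{eq:DY}
[\cD,Y_j]=B_jq_j+\sum_{l\ne j}K_{jl}.
\end{equation}
Since $\cD\psi=0$, Lemmas~\ref{lem:energy} and~\ref{lem:fluct} give
\[
a_j(t)\le C\int_0^t\Big(a_j+\delta_j+\sum_l\eta_{jl}a_l\Big)ds.
\]
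By Assumption~\ref{hyp:quant}(i), the function $\zeta=\max_ja_j/w_j$ satisfies $\zeta(t)\le C\int_0^t(1+\zeta)\,ds$. This proves the first bound.

For $j\ne k$, \eqref{eq:DY} gives, up to the ordering of components,
\begin{align*}
\cD(Y_jY_k\psi)={}&B_jq_jY_k\psi+B_kq_kY_j\psi\\
&+\sum_{l\ne j,k}K_{jl}Y_k\psi+\sum_{l\ne j,k}K_{kl}Y_j\psi\\
&+K_{jk}Y_k\psi+Y_jK_{kj}\psi.
\end{align*}
The first line has norm at most $Ca_{jk}$. To the second line we apply Lemma~\ref{lem:fluct}, with $u=Y_k\psi$ and with $u=Y_j\psi$. By Lemma~\ref{lem:structure}(a) and (c), the third line has norm at most $C\eta_{jk}(\mu_j+\mu_k)$, where $\mu_j=\|Z_j^2\psi\|$. Using the first bound, we obtain
\begin{equation}\label{eq:ajk}
a_{jk}(t)\le C\int_0^t\Big(a_{jk}+s\,w_jw_k+\sum_l(\eta_{jl}a_{lk}+\eta_{kl}a_{lj})+\eta_{jk}(\mu_j+\mu_k)\Big)ds.
\end{equation}

To control $\mu_j$, we use Lemma~\ref{lem:structure}(b) and Lemma~\ref{lem:fluct} with $u=Z_j\psi$. Splitting $Z_j=Z_jp_j+Y_j$ shows that $\|Y_lZ_j\psi\|\le Ca_l+a_{lj}$ for $l\ne j$. Since $\delta_j\le M$ and $\sum_l\eta_{jl}a_l\le C$, we get
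\begin{equation}\label{eq:mu}
\mu_j(t)\le C+C\int_0^t\Big(\mu_j+\sum_l\eta_{jl}a_{lj}\Big)ds.
\end{equation}

The inequalities \eqref{eq:ajk} and \eqref{eq:mu} form a closed system. Put $\omega_{jk}=\eta_{jk}+w_jw_k$. By Cauchy--Schwarz and Assumption~\ref{hyp:quant}(i), for all $j$ and $k$, equal or not,
\begin{equation}\label{eq:omega}
\sum_l\eta_{jl}\omega_{lk}\le\delta_j\delta_k+Mw_jw_k\le(1+M)w_jw_k.
\end{equation}
Let $\Theta(t)$ be the maximum of all $\mu_j$ and all $a_{jk}/\omega_{jk}$. From \eqref{eq:ajk}--\eqref{eq:omega} and $w_j\le M$ we get $\Theta(t)\le C+C\int_0^t\Theta\,ds$. Hence $\mu_j\le C$ and $a_{jk}\le C\omega_{jk}$.

Inserting these bounds in \eqref{eq:ajk} gives $a_{jk}\le Ct\omega_{jk}$. With this improvement, the integrand in \eqref{eq:ajk} is at most $C(\eta_{jk}+s\,w_jw_k)$. The second bound follows.
\end{proof}

\subsection{The second-order cancellation}

Let $b_j=\|q_j\rho_j\phi_j\|$. For an operator $B$ acting on $x_k$, the decomposition \eqref{eq:blocks} gives
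\begin{equation}\label{eq:onesite}
\begin{aligned}
|\<\psi,B\psi\>-\<\phi_k,B\phi_k\>|\le{}&a_k^2\,|\<\phi_k,B\phi_k\>|+|\<q_k\psi,Bq_k\psi\>|\\
&+b_k\big(\|B\phi_k\|+\|B^*\phi_k\|\big).
\end{aligned}
\end{equation}
The immediate bound $b_j\le a_j$ is only of first order.

\begin{lemma}\label{lem:b}
We have $b_j\le Ct^2w_jw_\infty$.
\end{lemma}

\begin{proof}
Fix $t$ and a unit vector $\chi(t)\in\Sch$ orthogonal to $\phi_j(t)$. Extend it to $s\in[0,t]$ by $i\d_s\chi=h_j\chi$. It remains a unit vector orthogonal to $\phi_j$. Let
\[
A=|\phi_j\>\<\chi|=p_jAq_j,\qquad F=\sum_{k\ne j}R_{jk}.
\]
The quantity $\<\chi,\rho_j\phi_j\>=\<\psi,A\psi\>$ vanishes at $s=0$, and its derivative is $i\<\psi,[F,A]\psi\>$.

Let $f_k=\<\chi,R_{jk}\phi_j\>$, with the scalar product taken in $x_j$ only. This operator acts on $x_k$, and
\[
p_jf_k=AR_{jk}p_j,\qquad p_jf_k^*=(p_j\lambda_j)(\lambda_j^{-1}R_{jk})A^*.
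\]
By Lemma~\ref{lem:structure}, the operators $f_k$, $f_k^*$, $R_{jk}A$ and $\lambda_j^{-1}R_{jk}A^*$ are all of class $(j,k)$. Using $p_jFp_j=0$ and $AF=AFq_j+(1-q_j)\sum_kf_k$, we find
\begin{align*}
\<\psi,[F,A]\psi\>={}&\<q_j\psi,FA\psi\>-\<\lambda_j^{-1}FA^*\psi,\lambda_jq_j\psi\>+\Big\<q_j\psi,\sum_kf_k\psi\Big\>\\
&-\sum_k\<\psi,f_k\psi\>.
\end{align*}
By Lemmas~\ref{lem:fluct} and~\ref{lem:a}, each of the first three terms is bounded by
\[
Ca_j\Big(\delta_j+\sum_k\eta_{jk}a_k\Big)\le Cs\,w_j^2.
\]
Since $\<\phi_k,f_k\phi_k\>=0$, \eqref{eq:onesite} gives $|\<\psi,f_k\psi\>|\le C\eta_{jk}(a_k^2+b_k)$. Moreover, $\sum_k\eta_{jk}a_k^2\le Cs^2w_\infty w_j$. We integrate and take the supremum over $\chi(t)$:
\[
b_j(t)\le C\int_0^t\Big(s\,w_jw_\infty+\sum_k\eta_{jk}b_k\Big)ds.
\]
Gronwall's lemma for $\max_jb_j/w_j$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:end}

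The estimate \eqref{eq:obs} follows from \eqref{eq:onesite} and Lemmas~\ref{lem:a} and~\ref{lem:b}.

For \eqref{eq:main}, let $\phi_S=\bigotimes_{j\in S}\phi_j$. Since $q_S\le\sum_{j\in S}q_j$, we have
\[
\tr(q_S\rho_S)=\|q_S\psi\|^2\le\sum_{j\in S}a_j^2\le Ct^2w_S^2.
\]
By Lemma~\ref{lem:trace}, it remains to bound $\|q_S\rho_S\phi_S\|$. We split $q_S$ into mutually orthogonal projections,
\[
q_S=\sum_{j\in S}q_jp_{S\setminus\{j\}}+\Pi,
\]
where $\Pi$ projects onto the states with at least two excited factors in $S$.

We have $\Pi\le\sum_{j<k}q_jq_k$, with $j,k\in S$, and $\rho_S^2\le\rho_S$. Lemma~\ref{lem:a} therefore gives
\[
\|\Pi\rho_S\phi_S\|^2\le\tr(\Pi\rho_S)\le\sum_{j,k\in S,\ j<k}a_{jk}^2\le C\big(t^2\eta_S^2+t^4w_S^4\big).
\]

For the single excitations, take a unit vector $\chi\perp\phi_j$ and $A=|\phi_j\>\<\chi|$. Then
\[
\<\chi\otimes\phi_{S\setminus\{j\}},\rho_S\phi_S\>=\<\psi,p_{S\setminus\{j\}}A\psi\>=\<\psi,A\psi\>-\<q_{S\setminus\{j\}}\psi,Aq_j\psi\>.
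\]
Taking the supremum over $\chi$ and using Lemma~\ref{lem:b}, we get
\[
\|q_jp_{S\setminus\{j\}}\rho_S\phi_S\|\le b_j+\|q_S\psi\|\,a_j\le Ct^2w_j(w_\infty+w_S).
\]
Summing the squares of these bounds gives $\|q_S\rho_S\phi_S\|\le C(t\eta_S+t^2w_S(w_S+w_\infty))$. This proves \eqref{eq:main}.\qed

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{Proof of Proposition~\ref{prop:lower}}

Write $g$ for the Gaussian $\varphi_j$, and $g_S=g^{\otimes S}$. The free evolution of $g$ is even, so all mean fields built from it vanish and it solves \eqref{eq:hartree}. By Lemma~\ref{lem:energy}, as $\nu\to0$ we have $\phi_j(t)\to g$ and $\psi(t)\to e^{-itV}g^{\otimes N}$ in $L^2$. There are finitely many sets $S$. It thus suffices to prove the bound for these limits, with a constant larger than $1/6$.

Let $\mathsf A$ and $\mathsf B$ be the $S\times S$ and $S\times S^c$ blocks of $(\eta_{jk})$, and let $V_S(x)=\frac12x\cdot\mathsf Ax$. Integrating out the variables in $S^c$ gives the kernel
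\[
\rho_S(x,x')=g_S(x)g_S(x')\exp\Big(-it\big(V_S(x)-V_S(x')\big)-\frac{t^2}2|\mathsf B^{\top}(x-x')|^2\Big).
\]
If $x,x'$ are independent with law $g_S^2$, then $u=(x-x')/\sqrt2$ and $v=(x+x')/\sqrt2$ are independent standard Gaussian vectors. Moreover, $V_S(x)-V_S(x')=v\cdot\mathsf Au$. Put
\[
\Gamma=t^2(\mathsf A^2+2\mathsf B\mathsf B^{\top}),\qquad\tau=t^2\delta_S^2,\qquad\mathcal E=\|\rho_S-p_S\|_1,
\]
so that $\tau\le\tr\Gamma\le2\tau$. Integrating first in $v$, we find
\[
\Phi:=\<g_S,\rho_Sg_S\>=\E\,e^{-u\cdot\Gamma u/2}=\det(1+\Gamma)^{-1/2}.
\]
Hence $e^{-\tau}\le\Phi\le(1+\tau)^{-1/2}$. Testing $\rho_S-p_S$ against $1-2p_S$ gives
\begin{equation}\label{eq:low}
\mathcal E\ge2(1-\Phi)\ge(2-\sqrt2)\min(1,\tau).
\end{equation}
This settles the cases $\tau\ge1$ and $\eta_S=0$.

Otherwise, $\chi=V_Sg_S/\eta_S$ is a unit vector orthogonal to $g_S$. We test against $|g_S\>\<\chi|-|\chi\>\<g_S|$, which has norm one:
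\begin{align*}
\mathcal E&\ge\frac1{\eta_S}\Big|\E\Big[(v\cdot\mathsf Au)\,e^{-itv\cdot\mathsf Au-t^2|\mathsf B^{\top}u|^2}\Big]\Big|\\
&=\frac t{\eta_S}\,\E\big[|\mathsf Au|^2e^{-u\cdot\Gamma u/2}\big]=\frac{t\,\Phi}{\eta_S}\tr\big(\mathsf A^2(1+\Gamma)^{-1}\big).
\end{align*}
Here $\Phi\ge e^{-1}$, $\Gamma\le2$ and $\tr\mathsf A^2=2\eta_S^2$. Thus $\mathcal E\ge2t\eta_S/(3e)$. Together with \eqref{eq:low}, this gives
\[
t\eta_S+\tau\le\Big(\frac{3e}2+\frac1{2-\sqrt2}\Big)\mathcal E\le5.8\,\mathcal E,
\]
as required.\qed

\subsection{Proof of Proposition~\ref{prop:bf}}

By Proposition~\ref{prop:two} with $\cL=\emptyset$, we may replace $\rho_1$ by $p_1$ at a cost $\O(\eta^2)$. Let $u_j(t)=e^{-itH_j}\varphi_j$. By Lemma~\ref{lem:energy}, $\phi_j-u_j$ and $\varphi_{\rm bf}-u_1$ are $\O(\eta)$ in $L^2$. Define $\mathrm m_s$ like $\mathrm m$, with $u_2(s)$ in place of $\varphi_2$. Duhamel's formula gives
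\[
\phi_1(t)-\varphi_{\rm bf}(t)=-i\eta\,v(t)+\O(\eta^2),\qquad v(t)=\int_0^te^{-i(t-s)H_1}\mathrm m_su_1(s)\,ds.
\]
For unit vectors $f$ and $g$, the trace distance of the associated projections is $2\|(1-|g\>\<g|)(f-g)\|$. The expansion follows, with
\[
c(t)=2\big\|\big(1-|u_1(t)\>\<u_1(t)|\big)v(t)\big\|.
\]
As $t\to0$, $c(t)/t\to2\|(1-|\varphi_1\>\<\varphi_1|)\mathrm m\varphi_1\|$, which is positive by assumption.\qed

\section{Proof of error estimates: semiclassical and lattice systems}

\subsection{Proof of Proposition~\ref{prop:semi}}\label{sec:proof-semi}

Divide the equation by $\eps$ and set $x_1=x$, $x_2=y/\sqrt\eps$. We obtain \eqref{eq:schrod} with $\nu_1=1/\eps$, $\nu_2=1$ and
\[
V=\eps^{-1}\big(V_1(x_1)+V_2(\sqrt\eps x_2)+W(x_1,\sqrt\eps x_2)\big).
\]
Take $\cL=\{2\}$ and $\eta_{12}=2\eta/\sqrt\eps$. The Hessian of $V$ in $x_2$ is $\nabla_y^2(V_2+W)$. The second factor of the data is a phase space translate of $a$, so it has the same centred moments as $a$. Hence Assumption~\ref{hyp:quant}(ii) holds uniformly in $\eps$.

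Lemma~\ref{lem:structure}(a) now gives $\sigma_2\le C$, and the norm estimate follows from Proposition~\ref{prop:norm}. If $0<\eta\le\sqrt\eps$, the estimate for $\rho_j$ is Corollary~\ref{cor:main}(1). It is trivial if $\eta>\sqrt\eps$ or $\eta=0$.

For the last claim, return to the variable $y$ and let $\bar y=\<y\>_2$. We have $\<|y-\bar y|^2\>_2\le C\eps$. Ehrenfest's equations and a Taylor expansion at $\bar y$, whose linear term averages to zero, give
\[
\ddot{\bar y}=-\<\nabla V_2\>-\<\nabla_yW\>=-\nabla V_2(\bar y)+\O(\eps+\eta).
\]
By the assumption on $a$, the curves $\bar y$ and $y_{\rm cl}$ have the same initial position and velocity. Thus $|\bar y-y_{\rm cl}|\le C(\eps+\eta)$. Expanding $W$ at $\bar y$ in the same way,
\[
\sup_x\big|\<W\>_2(x)-W(x,y_{\rm cl})\big|\le C\eps\|\nabla_y^2W\|_{L^\infty}+C\eta(\eps+\eta).
\]
By Lemma~\ref{lem:energy}, $\|\phi_1-\psi_1\|$ is at most $T/\eps$ times the right-hand side. Since $\|p_1-|\psi_1\>\<\psi_1|\|_1\le2\|\phi_1-\psi_1\|$, the claim follows.\qed

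\subsection{Proof of Proposition~\ref{prop:BH}}\label{sec:proof-BH}

Rapidly decreasing sequences now play the role of Schwartz functions. The arguments of Appendices~\ref{sec:fluct}--\ref{sec:end} use only four ingredients: the splitting $H=\sum_jh_j+\sum_{j<k}R_{jk}$ up to a scalar, the identities \eqref{eq:cancel}, Assumption~\ref{hyp:quant}(i), and Lemma~\ref{lem:structure}. We verify them in turn.

Let $h_j$ be the operator in \eqref{eq:gutz} acting on site $j$, and put $\tilde c=c-\alpha$. The splitting and \eqref{eq:cancel} hold with
\[
R_{jk}=-\frac JD\big(\tilde c_j^*\tilde c_k+\tilde c_k^*\tilde c_j\big)
\]
on the edges and $R_{jk}=0$ elsewhere. Take $\eta_{jk}=1/D$ on the edges, $\eta_{jk}=0$ elsewhere, and $w_j=D^{-1/2}$. Then Assumption~\ref{hyp:quant}(i) holds with $M=1$.

Take $Z_j=\lambda_j=(1+\cN_j)^{1/2}$, which commutes with $Q(\cN_j)$. For $c^\#\in\{c,c^*\}$ and every integer $r$, the action on the number basis shows that
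\begin{equation}\label{eq:ladder}
\|\lambda^rc^\#u\|\le C_r\|\lambda^{r+1}u\|,\qquad\|[\lambda^r,c^\#]u\|\le C_r\|\lambda^{r-1}u\|.
\end{equation}
Since $|\alpha|\le\|\lambda\phi\|$, Lemma~\ref{lem:energy} gives, for $r\ge1$,
\[
\|\lambda^r\phi(t)\|\le\|\lambda^r\varphi\|+C_r|J|\int_0^t\|\lambda\phi\|\,\|\lambda^{r-1}\phi\|\,ds.
\]
Gronwall's lemma for $r=1$, followed by induction, bounds all these norms. The case $r=2$ is Lemma~\ref{lem:structure}(a).

The same bounds hold uniformly when $c$ is truncated to $\{\cN\le n\}$. Letting $n\to\infty$, the Arzel\`a--Ascoli theorem provides rapidly decreasing solutions of \eqref{eq:gutz} and of the linear equation $i\d_t\chi=h_j\chi$. The exact solution is rapidly decreasing because $H$ commutes with $\sum_j\cN_j$. This justifies the computations.

For parts (b) and (c), set
\begin{align*}
B_j&=-[h_j,\lambda_j],&G_{jk}&=-[R_{jk},\lambda_j],\\
B_j'&=-[h_j,\lambda_j^2],&G_{jk}'&=-[R_{jk},\lambda_j^2]\lambda_j^{-1}.
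\end{align*}
The bounds on $B_j$ and $B_j'$ follow from \eqref{eq:ladder} and $|\alpha|\le C$. By \eqref{eq:ladder} and part (a), each of $G_{jk}$, $G_{jk}'$, $\lambda_j^{-1}R_{jk}$, $R_{jk}p_j$ and $K_{jk}$ has the form
\[
K=\eta_{jk}\big(A\,\tilde c_k+A'\,\tilde c_k^*\big),
\]
where $A$ and $A'$ act on site $j$ and have norm at most $C$. Since $p_k\tilde c_kp_k=0$, \eqref{eq:ladder} shows that such an operator is of class $(j,k)$ and satisfies $\|\lambda_kKu\|\le C\eta_{jk}\|\lambda_k^2u\|$.

Lemma~\ref{lem:structure} therefore holds with constants depending only on $J$, $T$ and $\|\cN\varphi\|$, and so does \eqref{eq:main}. Finally, $\eta_S\le|S|/D$ and $w_S(w_S+w_\infty)\le2|S|/D$.\qed

\end{document}
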